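\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,esint}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\vol}{\op{vol}}
\newcommand{\Ric}{\op{Ric}}
\newcommand{\diam}{\op{diam}}
\newcommand{\Hess}{\op{Hess}}
\newcommand{\id}{\op{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\GH}{\overset{GH}{\longrightarrow}}
\allowdisplaybreaks

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quantitative Volume Rigidity: A Short Proof]
{A Short Proof of Quantitative Volume Space Form Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact $n$-manifold with $\Ric_M\ge (n-1)H$. Chen, Rong and Xu
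proved that, under suitable volume and diameter bounds, $M$ is diffeomorphic
and close to a space form if its local rewinding volume, or for $H=-1$ its
volume entropy, is almost maximal. We give short proofs of their four main
theorems. The entropy case comes from differentiating a Poincar\'e series
twice. The deck transformations are controlled by showing that they converge
in $C^1$. No Ricci flow, generalized Margulis lemma, Reifenberg theorem or
horospherical warped product theorem is used.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a compact $n$-manifold, $n\ge2$, with $\Ric_M\ge (n-1)H$, where
$H=\pm1$ or $0$. The purpose of this paper is to simplify the proof of the
quantitative space form rigidity of Chen--Rong--Xu (\cite[Theorems A--D]{CRX}).

The first three theorems concern volume. Let $V_H(r)$ be the volume of an
$r$-ball in the simply connected $n$-space form of curvature $H$. Let
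$\tilde M$ be the universal cover of $M$, and $(U^*_\rho,x^*)$ that of
$(B_\rho(x),x)$. The \emph{local rewinding volume} $\vol B_\rho(x^*)$ is almost
maximal if
\begin{equation}\tag{$*$}
\vol B_\rho(x^*)\ge(1-\epsilon)V_H(\rho)\qquad\text{for all }x\in M.
\end{equation}
A $\delta$-isometry changes distances by at most $\delta$, and
$\Psi(\epsilon|\cdots)$ denotes a quantity that tends to $0$ with $\epsilon$
when the other parameters are fixed.

\begin{thmA}
Suppose that $\Ric_M\ge n-1$, $\vol\tilde M\ge v>0$, and $(*)$ holds with $H=1$
and $\epsilon<\epsilon(n,\rho,v)$. Then some diffeomorphism from $M$ to a
spherical space form is a $\Psi(\epsilon|n,\rho,v)$-isometry.
\end{thmA}

\begin{thmB}
Suppose that $\Ric_M\ge-(n-1)$, $\diam M\le d$, $\vol B_1(\tilde p)\ge v>0$ for
some $\tilde p\in\tilde M$, and $(*)$ holds with $H=-1$ and
$\epsilon<\epsilon(n,\rho,d,v)$. Then some diffeomorphism from $M$ to a
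hyperbolic manifold is a $\Psi(\epsilon|n,\rho,d,v)$-isometry.
\end{thmB}

\begin{thmC}
Suppose that $\Ric_M\ge0$, $\diam M\le1$, $\vol B_1(\tilde p)\ge v>0$ for some
$\tilde p\in\tilde M$, and $(*)$ holds with $H=0$ and
$\epsilon<\epsilon(n,\rho,v)$. Then $M$ is flat.
\end{thmC}

The fourth theorem concerns the volume entropy
$h(M)=\lim_{R\to\infty}R^{-1}\ln\vol B_R(\tilde p)$. For $H=-1$ one has
$h(M)\le n-1$, and by Ledrappier--Wang equality forces $M$ to be hyperbolic
(\cite{LW}, cf. \cite{Liu}).

\begin{thmD}
Suppose that $\Ric_M\ge-(n-1)$, $\diam M\le d$, and $h(M)\ge n-1-\epsilon$ with
$\epsilon<\epsilon(n,d)$. Then some diffeomorphism from $M$ to a hyperbolic
manifold is a $\Psi(\epsilon|n,d)$-isometry.
\end{thmD}

In \cite{CRX}, Theorem A uses Perelman's pseudo-locality, Theorems B--D use the
generalized Margulis lemma (\cite{KW}), and all four use the Reifenberg
theorem of \cite{CC2}. For Theorem D one shows that a limit of universal covers
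is a warped product $\R\times_{e^s}Y$, identifies it with some $\HH^k$ by means
of a regular point, and obtains $k=n$ from the Margulis lemma and a continuity
theorem for the entropy.

Later work simplified parts of this. Huang \cite{Hu} replaced the Ricci flow by
the canonical Reifenberg theorem of \cite{CJN}; see also \cite{WZ,HP}.
Chen--Xu \cite{CX} simplified the non-collapsing step of Theorem D, while
keeping the warped product, the continuity of entropy and a Margulis lemma
(that of \cite{BGT}). The RCD version of the rigidity in \cite{CDN} also passes
through the warped product.

We replace the whole passage from Theorem D to Theorem B by a direct volume
estimate, which needs no diameter bound.

\begin{theorem}\label{entropy}
If $M$ is a compact $n$-manifold with $\Ric_M\ge-(n-1)$ and
$h(M)\ge n-1-\epsilon$, then for every $R>0$ there is $q\in\tilde M$ such that
$$\vol B_1(\tilde x)\ge(1-\Psi(\epsilon|n,R))\,V_{-1}(1)
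\qquad\text{for all }\tilde x\in B_R(q).$$
\end{theorem}

\begin{remark}
No result of \cite{CRX} is used below. Beyond classical theorems, we use only
the standard facts listed in Section 1. We do not revisit the complementary
results of \cite{CRX}, such as the Einstein case or the continuity of entropy.
\end{remark}

Our approach is as follows. On $\HH^n$ the solutions of $\Hess u=u\,g$ are the
linear functions of the hyperboloid model. When $h(M)$ is almost maximal, most
terms of the Poincar\'e series $\sum_y\cosh^{-s}|xy|$ yield approximate
solutions of this equation, and the series is almost constant near its maximum.
The vanishing of its first two derivatives says that these solutions span all
$n+1$ dimensions. They therefore define an almost isometric map to $\HH^n$, and
the integrality of its degree gives Theorem \ref{entropy}.

For Theorems A--C, a circumcenter argument transfers $(*)$ to any non-collapsed
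cover of $M$. A short blow-up argument then shows that a Gromov--Hausdorff
approximation with bounded Laplacian is an embedding. It also shows that, read
through such embeddings, isometries converge in $C^1$, although the metric
tensors need not converge. If deck transformations could be arbitrarily small
when $H=-1$, the smallest ones would produce a Killing field that commutes with
all its conjugates and is not small on any unit ball. No such field exists.

Several ingredients are borrowed. The argument by contradicting sequences and
the reduction of Theorem D to Theorem B follow \cite{CRX}. The use of
Patterson--Sullivan weights in this problem is due to \cite{LW}, and their
second moments are central in \cite{BCG}. Other sources are indicated where
they enter.

Section 1 lists the tools. Section 2 proves three properties of convergent
sequences. Theorems A--C are proved in Section 3, and Theorem D and Theorem
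\ref{entropy} in Section 4.

\section{Preliminaries}

We write $|xy|$ for distance and $\fint$ for an average. The Bishop--Gromov and
Laplacian comparisons are used freely, the latter in the sense of distributions.

\subsection*{a. Estimates under a lower Ricci bound}

\begin{theorem}
Consider concentric balls of radii $0<r<R$ in a complete $n$-manifold with
$\Ric\ge-(n-1)$. There is $C=C(n,r,R)$ with the following properties.

\noindent{\rm(1.1.1) (Gradient estimate, \cite[Theorem 3.1]{Ji})}
For smooth $f$, $\sup_{B_r}|\nabla f|\le C\sup_{B_R}(|f|+|\Delta f|)$.

\noindent{\rm(1.1.2) (Cut-off, \cite[Theorem 6.33]{CC1})}
There is $\chi:B_R\to[0,1]$ of compact support with $\chi=1$ on $B_r$ and
$|\nabla\chi|+|\Delta\chi|\le C$.

\noindent{\rm(1.1.3) (Segment inequality, \cite[Theorem 2.11]{CC1})}
If $w\ge0$ and $c_{xz}$ is a minimal geodesic from $x$ to $z$, then
$\fint_{B_r\times B_r}\big(\int_{c_{xz}}w\big)\le C\fint_{B_{2r}}w$. In particular,
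$$\fint_{B_r\times B_r}|f(x)-f(z)|\le C\fint_{B_{2r}}|\nabla f|.$$
\end{theorem}

\begin{theorem}[\cite{Co1,CC1}]\label{ball}
Let $r\le1$, and let $B_{2r}(x)$ be relatively compact in an $n$-manifold with
$\Ric\ge(n-1)H$. If $\vol B_r(x)\ge(1-\epsilon)V_H(r)$, then $B_{r/2}(x)$ is
within pointed Gromov--Hausdorff distance $\Psi(\epsilon|n)r$ of the model ball
of curvature $H$ and radius $r/2$.
\end{theorem}

\subsection*{b. Convergence of functions and groups}

Let $(Y_i,p_i)\GH(Y,p)$. For maps defined on balls in $Y_i$, we write
$f_i\to f$ if $f_i(x_i)\to f(x)$ whenever $x_i\to x$. This is locally uniform
convergence. By (1.1.1), functions with $f_i$ and $\Delta f_i$ locally uniformly
bounded have a convergent subsequence.

\begin{theorem}\label{conv}
Suppose that the $Y_i$ are complete $n$-manifolds with $\Ric\ge-(n-1)$ and that
$Y$ is a Riemannian $n$-manifold.

\noindent{\rm(1.3.1) (\cite{Co2})}
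If $x_i\to x$, then $\vol B_r(x_i)\to\vol B_r(x)$.

\noindent{\rm(1.3.2) (\cite[Theorem 4.4]{AH})}
If $f_i\to f$ and $\Delta f_i\to w$, then $\Delta f=w$ weakly.

\noindent{\rm(1.3.3) (\cite[Section 7]{CC3})}
If $Y$ is compact, the eigenvalues of the Laplacian converge with multiplicity.
Along a subsequence, $L^2$-orthonormal eigenfunctions converge uniformly to
$L^2$-orthonormal eigenfunctions.
\end{theorem}

Isometries $\gamma_i$ of $Y_i$ with $|p_i\,\gamma_ip_i|$ bounded subconverge to
an isometry of $Y$. Given groups $\Gamma_i$ of isometries, we may pass to a
subsequence so that $(Y_i,p_i,\Gamma_i)\GH(Y,p,G)$ (\cite{FY}). This means that
$G$ is a closed group of isometries which contains all such subsequential limits
from $\Gamma_i$, and that each $g\in G$ is the limit of a sequence
$g_i\in\Gamma_i$. We put
$\Gamma_i(R)=\{\gamma\in\Gamma_i:|p_i\,\gamma p_i|\le R\}$.

\section{The Volume of Covers, The $C^1$-convergence and The Absence of Small
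Deck Transformations}

\subsection*{a. The volume of non-collapsed covers}

The next lemma takes the place of \cite[Theorem 2.1, Corollary 3.3]{CRX}. Its
proof iterates Cartan's circumcenter argument.

\begin{lemma}\label{cover}
There are $\epsilon_0(n)>0$ and $r=r(n,\rho,v)>0$ with the following property.
Let $M$ satisfy $\Ric_M\ge(n-1)H$ and $(*)$ with $\epsilon\le\epsilon_0$. If
$\hat x$ is a point in a Riemannian cover $\hat M$ of $M$ and
$\vol B_1(\hat x)\ge v$, then $\vol B_r(\hat x)\ge(1-\epsilon)V_H(r)$.
\end{lemma}

\begin{proof}
Let $\hat x$ lie over $x\in M$. The component at $\hat x$ of the preimage of
$B_\rho(x)$ is $U_\rho^*/\Lambda$, where $\Lambda$ acts freely by isometries and
$x^*$ maps to $\hat x$. Balls about $x^*$ of radius less than $\rho$ are
relatively compact. By Bishop--Gromov, $\vol B_t(x^*)\ge(1-\epsilon)V_H(t)$ for
$t\le\rho$. So it suffices to show that $B_r(x^*)$ injects into $\hat M$.

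Put $\rho_0=\frac14\min\{\rho,1\}$ and $a=c\rho_0$. For $z\in B_a(x^*)$, the ball
$B_{\rho_0}(z)$ contains $B_{\rho_0-a}(x^*)$. If $c$ is small, it follows that
$\vol B_t(z)\ge(1-2\epsilon_0)V_H(t)$ for $t\le\rho_0$. Fix a small absolute
constant $\delta$. By Theorem \ref{ball} we can choose $\epsilon_0(n)$ and then
$c(n)$ so that, for $z\in B_a(x^*)$ and $t\le a$, the ball $B_t(z)$ maps to
$\R^n$ with distortion at most $\delta t$. We claim:

\smallskip
\noindent(2.1.1) A finite subgroup $K\subset\Lambda$ with
$\diam(Kx^*)\le a/4$ is trivial.
\smallskip

Assume (2.1.1), and put $b=a/8$ and
$S=\{\lambda\in\Lambda:|x^*\,\lambda x^*|\le b\}$. Every point of $B_b(\hat x)$
has at least $|S|$ preimages in $B_{2b}(x^*)$. Hence
$|S|\le V_H(2b)/\vol B_b(\hat x)\le N$ for an integer $N=N(n,\rho,v)$. If
$|x^*\,\lambda x^*|\le b/N$, then $e,\lambda,\dots,\lambda^N$ lie in $S$, so two
of them coincide and $\langle\lambda\rangle\subset S$. By (2.1.1), $\lambda=e$.
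Thus $r=b/(2N)$ works.

To verify (2.1.1), let $|x^*z|\le a/2$ and $0<D=\diam(Kz)\le a/4$. The
$K$-invariant function $P(w)=\max_{y\in Kz}|wy|^2$ attains its minimum, and only
at points of $\bar B_D(z)$. Let $z',z''$ be minimum points, and $m$ a midpoint
between them. The parallelogram law, transferred to $B_{3D}(z)$, gives
$$P(m)\le\min P-\tfrac14|z'z''|^2+C\sqrt\delta\,D^2$$
with $C$ absolute. For $\delta$ small this forces $|z'z''|\le D/2$. So
$|zz'|\le D$ and $\diam(Kz')\le D/2$. Starting from $x^*$ and iterating, we stay
in $\bar B_{a/2}(x^*)$ and converge to a fixed point of $K$. Since the action is
free, $K$ is trivial.
\end{proof}

Lemma \ref{cover} and Theorem \ref{ball} give at once:

\begin{corollary}\label{limit}
Let $M_i$ satisfy $\Ric_{M_i}\ge(n-1)H$ and $(*)$ with $\epsilon_i\to0$. Let
$\hat M_i$ be covers of $M_i$ in which every unit ball has volume at least $v>0$.
Then any pointed limit of $\hat M_i$ is a complete $n$-manifold of constant
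curvature $H$.
\end{corollary}

\subsection*{b. The $C^1$-convergence}

Let $(Y_i,p_i)\GH(Y,p)$ be as in Theorem \ref{conv}, with $Y$ of constant
curvature. A \emph{regular approximation} is a sequence of smooth maps
$\Phi_i:B_{R_i}(p_i)\to Y$, $R_i\to\infty$, such that $\Phi_i\to\id_Y$ and
$\Delta(\psi\circ\Phi_i)$ is locally uniformly bounded for each
$\psi\in C^\infty(Y)$.

\begin{theorem}\label{C1}
Regular approximations exist, and each of them has the following properties.

\noindent{\rm(2.3.1)} For every $R$ and $i$ large, $\Phi_i$ embeds
$B_{R+1}(p_i)$ onto a set containing $B_R(p)$. In particular, if $Y$ is compact,
then $\Phi_i:Y_i\to Y$ is a diffeomorphism whose distortion tends to $0$.

\noindent{\rm(2.3.2)} If isometries $\gamma_i$ of $Y_i$ converge to $g$, then
$\Phi_i\gamma_i\Phi_i^{-1}\to g$ in $C^1_{loc}(Y)$.
\end{theorem}

For compact $Y$, such diffeomorphisms are constructed in \cite{HP}, following
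\cite{CJN,WZ}, by means of a transformation theorem. The scalar lemma below is
enough for us. We prove it by a blow-up in the manner of Simon's proof of the
Schauder estimates (\cite{Si}). The idea of testing non-degeneracy on a linear
combination of two charts appears in \cite{Hu}.

\begin{lemma}\label{crit}
Let $x_i\to x$, and let $f_i$ be smooth on $\bar B_{r_0}(x_i)$ with $f_i$ and
$\Delta f_i$ uniformly bounded. If $f_i\to f$, where $f$ is smooth and
$df(x)\ne0$, then $df_i(x_i)\neq0$ for $i$ large.
\end{lemma}

\begin{proof}
Suppose that $df_i(x_i)=0$ along a subsequence, and normalize $f_i(x_i)=0$. Then
$$\omega_i(r)=r^{-3/2}\sup_{B_r(x_i)}|f_i|$$
tends to $0$ as $r\to0$, so it has a maximum at some $r_i\in(0,r_0]$. Since
$df(x)\ne0$, we have $\lim_i\omega_i(r)\ge cr^{-1/2}$ for all small $r$, with
$c>0$. Hence $\omega_i(r_i)\to\infty$, and therefore $r_i\to0$.

By (1.3.1) and Bishop--Gromov, $\vol B_{Rr_i}(x_i)/V_{-1}(Rr_i)\to1$ for each
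$R$. Theorem \ref{ball} then gives $(r_i^{-1}Y_i,x_i)\GH(\R^n,0)$. In the
rescaled metric, $f_i/(r_i^{3/2}\omega_i(r_i))$ is bounded by $R^{3/2}$ on
$B_R(x_i)$ for $R\le r_0/r_i$, with equality for $R=1$, and its Laplacian tends
to $0$. By (1.1.1) and (1.3.2), a subsequence converges to a harmonic function
$u\not\equiv0$ on $\R^n$ with $|u(z)|\le|z|^{3/2}$. This bound at infinity makes
$u$ affine, and the same bound at $0$ makes it vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C1}]
Given $\psi\in C_c^\infty(Y)$, choose smooth $w_i\to(1-\Delta)\psi$ supported in
balls of a fixed radius about $p_i$. Put $\psi_i=(1-\Delta)^{-1}w_i$, so that
$|\psi_i|\le\sup|w_i|$. By (1.3.2), any subsequential limit $\psi'$ is a bounded
solution of $(1-\Delta)(\psi'-\psi)=0$. The Omori--Yau maximum principle on $Y$
gives $\psi'=\psi$. Thus $\psi_i\to\psi$ and $\Delta\psi_i\to\Delta\psi$. By a
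diagonal argument such $\psi_i$ exist for every $\psi\in C^\infty(Y)$. Apply
this to the coordinates of a proper embedding $Y\subset\R^N$, and compose with a
smooth retraction of a neighborhood onto $Y$. By (1.1.1) and the chain rule, the
result is a regular approximation.

(2.3.1) Let $x_i\to x$, and regard $\Phi_i$ as $\R^n$-valued using a chart at
$x$. If $d\Phi_i(x_i)$ were singular along a subsequence, there would be unit
vectors $a_i\to a$ with $d(a_i\cdot\Phi_i)(x_i)=0$, contrary to Lemma
\ref{crit}. So $\Phi_i$ is a local diffeomorphism on $B_{R+3}(p_i)$ for $i$ large.

Cover $\bar B_{R+1}(p)$ by finitely many small contractible balls $D$. The
preimage of each $D$ is nonempty and relatively compact in $B_{R+3}(p_i)$, so it
is a trivial covering of $D$. This gives the claim about the image. Two points
of $B_{R+1}(p_i)$ with the same image are joined by a geodesic of length $o(1)$.
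It lies in a single sheet over some $D$, so the two points coincide.

(2.3.2) The sequence $\Phi_i'=g^{-1}\Phi_i\gamma_i$ is also a regular
approximation, and we must show that $\Phi_i'\Phi_i^{-1}\to\id$ in $C^1_{loc}$.
Let $x_i\to x$, and let $e_i$ be a component of $\Phi_i'-\Phi_i$ in a chart at
$x$. Then $e_i\to0$ and $\Delta e_i$ is bounded. Write
$de_i(x_i)=a_i\cdot d\Phi_i(x_i)$; we need $a_i\to0$. Otherwise, along a
subsequence $|a_i|\ge c>0$ and $a_i/|a_i|$ converges. Then the functions
$(a_i\cdot\Phi_i-e_i)/|a_i|$, which are critical at $x_i$, contradict Lemma
\ref{crit}.
\end{proof}

\subsection*{c. Negative curvature and small deck transformations}

The following replaces the Margulis lemma and \cite[Theorem 2.5]{CRX}.
Normalizing small $C^1$ maps so that composition becomes addition is the device
of Thurston's stability theorem (\cite{Th}).

\begin{theorem}\label{small}
Let $M_i=\tilde M_i/\Gamma_i$ be compact $n$-manifolds with
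$\Ric_{M_i}\ge-(n-1)$ and $\diam M_i\le d$. Suppose that
$(\tilde M_i,\tilde p_i,\Gamma_i)\GH(Y,p,G)$, where $Y$ is a hyperbolic
$n$-manifold. Then no sequence of nontrivial $\gamma_i\in\Gamma_i$ converges to
$\id_Y$.
\end{theorem}

\begin{proof}
Using a regular approximation, we regard deck transformations as maps of large
subsets of $Y$. By (2.3.2), for $i$ large every element of $\Gamma_i(1)$ is
$2$-Lipschitz on $B_2(p)$. Put $B=\bar B_1(p)$ and
$\|\gamma\|=\max_{z\in B}|z\,\gamma z|$.

Arguing by contradiction, let $\gamma_i$ minimize $\|\cdot\|$ on the finite set
$\Gamma_i(1)\setminus\{e\}$, with $0<m_i=\|\gamma_i\|\to0$. Then
$\gamma_i\to\id$, because an isometry is determined by its restriction to $B$.

Say that a sequence $\eta_i\in\Gamma_i$ with $\eta_i\to\id$ has \emph{velocity}
$X$, a continuous vector field on $Y$, if $(\eta_iz-z)/m_i\to X(z)$ locally
uniformly in charts. Velocities add under products and change sign under
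inversion. If $g_i\to g\in G$, then $g_i\eta_ig_i^{-1}$ has velocity $g_*X$ by
(2.3.2). The choice of $m_i$ implies
\begin{equation}\tag{2.5.1}
\max_B|X|\ge1\quad\text{for every velocity }X\not\equiv0.
\end{equation}

We claim that, along a subsequence, $\gamma_i$ has a velocity $K$ which is a
Killing field with flow in $G$. The Lipschitz bound gives, by induction,
$\|\gamma_i^k\|\le2km_i$ for $0\le km_i\le\frac14$. By Arzel\`a--Ascoli we may
therefore assume that $\gamma_i^{k_i}\to g_t$ whenever
$k_im_i\to t\in[0,\frac14)$, where $g_t\in G$ is continuous in $t$ and
$g_{s+t}=g_sg_t$. So $g_t$ is the flow of a Killing field $K$. In a chart, for
small $t>0$ and $k=\lfloor t/m_i\rfloor$, (2.3.2) gives
$d\gamma_i^j=I+O(t)+o(1)$ uniformly in $0\le j\le k$. Hence
$$\gamma_i^kz-z=\sum_{j=0}^{k-1}\big(\gamma_i^j(\gamma_iz)-\gamma_i^j(z)\big)
=km_i\big(I+O(t)+o(1)\big)\frac{\gamma_iz-z}{m_i}.$$
Letting $i\to\infty$ and then $t\to0$ proves the claim. Note that $\max_B|K|=1$.

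For $g\in G$, both $g_*K$ and $g_*K-K$ are velocities. By (2.5.1),
\begin{equation}\tag{2.5.2}
\max_{g^{-1}B}|K|\ge1\quad\text{for all }g\in G,
\end{equation}
and $g_*K=K$ for all $g\in G$ near the identity. Applying the latter to the flow
of $h_*K$, we get $[h_*K,K]=0$ for all $h\in G$.

Lift $K$ to $\HH^n$, so that $K\in\mathfrak{so}(n,1)$. The group $\tilde G$ of
all lifts of elements of $G$ is cocompact, and the $\tilde G$-conjugates of the
matrix $K$ commute. So do the conjugates of its semisimple part
$K_s\in\mathfrak{so}(n,1)$. They are simultaneously diagonalizable over
$\mathbb C$ and have the same spectrum, so there are finitely many of them. By
cocompactness, the Killing field $K_s$ is bounded on $\HH^n$. Its normal
component along any geodesic is then a bounded Jacobi field, hence zero, and so
$K_s=0$.

Thus $K$ is nilpotent, that is, a constant horizontal field in some upper
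half-space model. Its length tends to $0$ as the height tends to infinity. Since
$\tilde G$ is cocompact, this contradicts (2.5.2).
\end{proof}

\section{Proofs of Theorems A--C}

Consider manifolds $M_i=\tilde M_i/\Gamma_i$ satisfying the hypotheses of one of
the theorems with $\epsilon_i\to0$. It suffices to obtain the conclusion along a
subsequence, with distortions tending to $0$. The diameters of $M_i$ are bounded,
and for $H=1$ so are those of $\tilde M_i$. By Bishop--Gromov, all unit balls in
$\tilde M_i$ therefore have volume at least some $v'>0$. By Corollary
\ref{limit} we may assume that
$$(\tilde M_i,\tilde p_i,\Gamma_i)\GH(Y,p,G),$$
where $Y$ is a complete $n$-manifold of constant curvature $H$.

\begin{proof}[Proof of Theorem A]
Here $Y$ is compact. By (2.3.1) it is simply connected, so $Y=S^n_1$. We use the
eigenfunction map of \cite{Pe,WZ}. The spectrum of $S^n_1$ begins with
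$0,n,2n+2$, and the eigenspace of $n$ consists of the linear functions. By
(1.3.3), for $i$ large the eigenfunctions of $\tilde M_i$ with eigenvalue in
$(0,n+1)$ span a space $E_i$ of dimension $n+1$. Along a subsequence, suitable
orthonormal bases of $E_i$ give maps $F_i:\tilde M_i\to\R^{n+1}$ that converge to
a positive multiple of the inclusion of $S^n_1$.

By (1.1.1), $\Phi_i=F_i/|F_i|$ is a regular approximation, hence a
diffeomorphism with distortion $o(1)$. The group $\Gamma_i$ acts orthogonally on
$E_i$, so $\Phi_i$ is equivariant for a homomorphism $\phi_i:\Gamma_i\to O(n+1)$.
Therefore $\phi_i(\Gamma_i)$ acts freely, and $\Phi_i$ descends to a
diffeomorphism $M_i\to S^n_1/\phi_i(\Gamma_i)$ with no larger distortion.
\end{proof}

\begin{proof}[Proof of Theorem B]
The cardinalities $|\Gamma_i(2)|$ are bounded. Otherwise, by compactness, along
a subsequence there would be $\alpha_i\ne\beta_i$ in $\Gamma_i(2)$ with the same
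limit, and $\alpha_i^{-1}\beta_i$ would contradict Theorem \ref{small}. Hence
$\vol M_i\ge v/|\Gamma_i(2)|$ is bounded below. We may now apply Corollary
\ref{limit} with $\hat M_i=M_i$. A subsequence of $M_i$ converges to a compact
hyperbolic $n$-manifold, and (2.3.1) finishes the proof.
\end{proof}

If $M$ is compact and $\Ric_M\ge0$, then $\tilde M=\R^k\times N$ with $N$ compact
and simply connected, isometries preserve the splitting, and $\Gamma=\pi_1(M)$ is
virtually abelian (\cite{CG}). The next estimate is derived in \cite{CRX} from
the Margulis lemma, by an argument of J. Pan. We use a finite-dimensional
representation instead, in the spirit of \cite{Kl}.

\begin{lemma}\label{diam}
In this situation, $\diam N\le C(n)\diam M$.
\end{lemma}

\begin{proof}
Scale so that $\diam N=1$; constants below depend only on $n$. The first positive
eigenvalue of $N$ is at most $C$ (\cite{Che}). Let $E$ be its complex
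eigenspace. For $f\in E$, (1.1.1) gives $\sup|\nabla f|\le C\sup|f|$, and hence
$\sup|f|^2\le C\fint_N|f|^2$ by Bishop--Gromov. So a basis that is orthonormal
for $\fint_N$ satisfies $\sum|f_j|^2\le C$ pointwise, and $\dim E\le C$
(cf. \cite{Li}).

Let $A\subset\Gamma$ be a normal abelian subgroup of finite index. Then $\Gamma$
permutes the joint eigenspaces of $A$ in $E$. The stabilizer of one of them,
$E_1$, has index at most $\dim E$ and has finite image in $PU(E_1)$. By Jordan's
theorem, the preimage of this finite group in $SU(E_1)$ has an abelian subgroup
of bounded index. Hence a subgroup $\Gamma'\subset\Gamma$ of index at most $C$
preserves a line $\mathbb Cf\subset E$.

Now $|f|$ is $\Gamma'$-invariant, and the $\Gamma'$-orbits in $N$ are
$(C\diam M)$-dense. If $\diam M$ is small, the gradient bound shows that $f$ has
no zero. As $N$ is simply connected, $f=|f|e^{\sqrt{-1}\theta}$ for a real
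function $\theta$. The identity $\op{Im}(\bar f\Delta f)=0$ reads
$\op{div}(|f|^2\nabla\theta)=0$, so $\theta$ is constant. This contradicts
$\int_Nf=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that no $M_i$ is flat. We may assume that $\tilde M_i=\R^k\times N_i$
with $k<n$ fixed and, by Lemma \ref{diam}, that $N_i$ converges to a compact
space $N$. Since $Y=\R^k\times N$ is a flat $n$-manifold, its factor $N$ is a
compact flat $(n-k)$-manifold, and so $\pi_1(N)$ is infinite. By (2.3.1), $N$ is
diffeomorphic to the simply connected $N_i$, a contradiction.
\end{proof}

\section{Proof of Theorem D}

\begin{proof}[Proof of Theorem D by assuming Theorem \ref{entropy}]
Take $R=d+1$. Every $x\in M$ has a lift $\tilde x\in B_R(q)$, and $B_1(x^*)$ maps
onto $B_1(\tilde x)$ by a local isometry. So $M$ satisfies the hypotheses of
Theorem B with $\rho=1$, $v=\frac12V_{-1}(1)$, and $\Psi(\epsilon|n,d)$ in place
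of $\epsilon$.
\end{proof}

To prove Theorem \ref{entropy}, we consider a sequence $M_i$ with
$\Ric_{M_i}\ge-(n-1)$ and $h=h(M_i)\to n-1$, and suppress the index $i$. Limits
and $o(1)$ refer to $i\to\infty$. The constants $c,C>0$ depend only on $n$ and the
radii involved. By Laplacian comparison, for each $\tau>0$ there is
$a=a(n,\tau)>0$ such that every distance function $r=|x\,\cdot|$ on $\tilde M$
satisfies
\begin{equation}\tag{4.0}
\Delta e^{-ar}\ge ne^{-ar}\quad\text{on }\{r>\tau\}.
\end{equation}

\subsection*{a. The Poincar\'e series}

Fix an orbit $\Gamma\tilde p\subset\tilde M$ of the deck group. For $s>h$,
consider the $\Gamma$-invariant function
$$Z_s(x)=\sum_{y\in\Gamma\tilde p}\cosh^{-s}|xy|.$$
We recall why it diverges at $s=h$. Let $N(t)=|\Gamma(t)|$ and $D=\diam M$.
Subdividing geodesics gives $N(t+t')\le N(t+D)N(t'+D)$. Thus $N(t+2D)$ is
submultiplicative with growth rate $h$, and so $N(t+2D)\ge e^{ht}$.

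Consequently, on each fixed manifold $\min Z_s\to\infty$ as $s\downarrow h$,
while $Z_{s+2}\le Z_{h+2}$ stays bounded. Choose $s\in(h,h+1/i)$ with
$Z_{s+2}\le Z_s/i$. Let $q$ be a maximum point of $Z_s$, and write $B_R=B_R(q)$.
Define functions $\varphi_y$, and an average $\E$ over $y\in\Gamma\tilde p$, by
$$\varphi_y(x)=\frac{\cosh|xy|}{\cosh|qy|},\qquad
\E[\xi]=\frac1{Z_s(q)}\sum_y\xi_y\cosh^{-s}|qy|.$$
Then $e^{-R}\le\varphi_y\le e^R$ on $B_R$. Moreover
$$\varphi_y^2-|\nabla\varphi_y|^2=\kappa_y:=\cosh^{-2}|qy|\quad\text{a.e.},
\qquad \E[\kappa]\le1/i,$$
and $\sigma_y:=n\varphi_y-\Delta\varphi_y$ is a nonnegative measure by Laplacian
comparison.

\begin{lemma}\label{series}
For every $R$, we have $\E[\varphi^{-s}]\to1$ uniformly on $B_R$, and
$\E[\sigma(B_R)]/\vol B_R\to0$.
\end{lemma}

\begin{proof}
Let $w=1-\E[\varphi^{-s}]=1-Z_s/Z_s(q)$. Then $0\le w\le1$, $w(q)=0$, and $w$ is
$n$-Lipschitz. The chain rule gives
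$$\Delta\varphi^{-s}=s(s+1-n)\varphi^{-s}-s(s+1)\kappa\varphi^{-s-2}
+s\varphi^{-s-1}\sigma.$$
Since $s\to n-1$ and $\E[\kappa\varphi^{-s-2}]=Z_{s+2}/Z_s(q)\le1/i$, we obtain
\begin{equation}\tag{4.1.1}
\Delta w=o(1)-s\,\E[\varphi^{-s-1}\sigma],
\end{equation}
where $o(1)$ is uniform on $\tilde M$.

We now use the barrier argument of Abresch--Gromoll (\cite{AG}). Suppose that,
for a fixed $\tau>0$ and arbitrarily large $i$, there is $x\in B_R$ with
$w(x)\ge(n+1)\tau$. Then $w\ge\tau$ on $\bar B_\tau(x)$, so $q$ lies in the
annulus $\{\tau<r<R+1\}$, where $r=|x\,\cdot|$. By (4.0) and (4.1.1), for $i$
large the function $w-\tau(e^{-ar}-e^{-a(R+1)})$ is superharmonic on this
annulus. It is nonnegative on the boundary and negative at $q$, a contradiction.

So $w\to0$ uniformly on every fixed ball. Testing (4.1.1) against a cut-off
function from (1.1.2) gives the second assertion.
\end{proof}

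\subsection*{b. Almost linear functions}

For functions $u,u'$ put
$$T(u)=\Hess u-u\,g,\qquad Q(u,u')=\langle\nabla u,\nabla u'\rangle-uu'.$$
Differentiation and Bochner's formula give
\begin{align}
dQ(u,u')&=T(u)(\nabla u',\cdot)+T(u')(\nabla u,\cdot),\tag{4.2.1}\\
\tfrac12\Delta Q(u,u)&\ge|\Hess u|^2-nu^2=|T(u)|^2
\qquad\text{if }\Delta u=nu.\tag{4.2.2}
\end{align}
Fix $R>2$. Let $u_y$ solve $\Delta u_y=nu_y$ on $B_{10R}$ with
$\varphi_y-u_y\in H^1_0(B_{10R})$. Smoothing a distance function in this way is
the method of \cite{CC1}; compare \cite[Lemma 5.9]{CRX}.

\begin{lemma}\label{hess}
On $B_{9R}$ we have $c\le u_y\le C$ and $|\nabla u_y|\le C$, and
$$\E\fint_{B_{9R}}\big(|u-\varphi|^2+|Q(u,u)|^2+|T(u)|^2\big)\to0.$$
\end{lemma}

\begin{proof}
Let $r$ be the distance from a point at distance $10R+1$ from $q$. The maximum
principle and (4.0) with $\tau=1$ give $e^{-10R}e^{-ar}\le u\le\varphi$. Then
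(1.1.1) bounds $|\nabla u|$ on $B'=B_{19R/2}$. Testing
$(n-\Delta)(\varphi-u)=\sigma$ against $\varphi-u$ gives
$$\int_{B_{10R}}\big(|\nabla(\varphi-u)|^2+n(\varphi-u)^2\big)
\le e^{10R}\sigma(B_{10R}).$$
By Lemma \ref{series}, this controls the first term. Since
$Q(\varphi,\varphi)=-\kappa$, it also shows that $\E\fint_{B'}|Q(u,u)|^2\to0$.
Finally, test (4.2.2) against a cut-off function for $B_{9R}\subset B'$.
\end{proof}

The next lemma is the main step. Let $J=\op{diag}(-1,1,\dots,1)$, with indices
$0,\dots,n$.

\begin{lemma}\label{frame}
There is a smooth map $F=(F_0,\dots,F_n):B_{9R}\to\R^{n+1}$ with
$|F|+|\nabla F|\le C$ such that
$$\fint_{B_{9R}}|T(F)|\to0,\qquad\fint_{B_{4R}}|Q(F_a,F_b)-J_{ab}|\to0.$$
\end{lemma}

\begin{proof}
Let $U=\E[u^{1-n}]$. Interior elliptic estimates on each manifold allow us to
differentiate termwise:
\begin{align*}
dU&=-(n-1)\,\E[u^{-n}du],\\
\Hess U&=(n-1)\big(n\,\E[u^{-n-1}du\otimes du]-Ug-\E[u^{-n}T(u)]\big),\\
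\Delta U&=n(n-1)\,\E[u^{-n-1}Q(u,u)].
\end{align*}
By Lemmas \ref{series} and \ref{hess}, $U-1$ and $\Delta U$ tend to $0$ in mean
square on $B_{9R}$. Testing $\frac12\Delta(U-1)^2=|\nabla U|^2+(U-1)\Delta U$
against a cut-off function gives the same for $\nabla U$ on $B_{8R}$. With a
cut-off function $\chi$ for $B_{4R}\subset B_{8R}$, Bochner's formula and
integration by parts give
$$\int\chi|\Hess U|^2\le C\int_{B_{8R}}\big(|\nabla U|^2+(\Delta U)^2\big).$$
So $\Hess U\to0$ in mean square on $B_{4R}$. Next, by (4.2.1) and (1.1.3), the
function
$$\Theta(x)=\E_y\E_{y'}\fint_{B_{4R}}
\big|Q(u_y,u_{y'})(z)-Q(u_y,u_{y'})(x)\big|\,dz$$
has average $o(1)$ on $B_{4R}$. Hence there is $x_0\in B_{4R}$ at which $U-1$,
$dU$, $\Hess U$, $\E|T(u)|$ and $\Theta$ are all $o(1)$. In an orthonormal frame
at $x_0$, the formulas above become
\begin{equation}\tag{4.3.1}
\E[u^{1-n}]\to1,\qquad \E[u^{-n}\partial_ju]\to0,\qquad
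n\,\E[u^{-n-1}\partial_ju\,\partial_ku]\to\delta_{jk}.
\end{equation}
Define
$$F_0(x)=\E\big[u^{-n}(x_0)\,u(x)\big],\qquad
F_j(x)=n\,\E\big[(u^{-n-1}\partial_ju)(x_0)\,u(x)\big].$$
These are averages of the $u_y$ with bounded coefficients, so the estimates for
$F$, $\nabla F$ and $T(F)$ follow from Lemma \ref{hess}. By (4.3.1), the matrix
$(F,\partial_1F,\dots,\partial_nF)$ at $x_0$ tends to the identity. Thus
$Q(F_a,F_b)(x_0)\to J_{ab}$. The mean deviation of $Q(F_a,F_b)$ on $B_{4R}$ from
its value at $x_0$ is at most $C\Theta(x_0)$, which tends to $0$.
\end{proof}

\subsection*{c. Proof of Theorem \ref{entropy}}

We finish with a degree argument, as in the proof of volume convergence in
\cite{Ch}.

\begin{proof}[Proof of Theorem \ref{entropy}]
Orient $\tilde M$. Let $A$ be the matrix with columns
$F,\partial_1F,\dots,\partial_nF$ in an oriented orthonormal frame. It is
bounded, and Lemma \ref{frame} says that $AJA^T\to J$ in mean on $B_{4R}$. So the
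distance from $A$ to $O(n,1)$ tends to $0$ in mean. Writing
$\langle\cdot,\cdot\rangle_J$ for the Lorentz product, we conclude that
$$\langle F,F\rangle_J\to-1,\qquad|\det A|\to1\qquad\text{in mean on }B_{4R}.$$

The first convergence is uniform on $B_{3R}$, by the gradient bound and
Bishop--Gromov. After replacing $F$ by $-F$ if necessary, we obtain a map to the
hyperboloid,
$$f=F/\lambda:B_{3R}\to\HH^n,\qquad\lambda=\sqrt{-\langle F,F\rangle_J}\to1.$$
Differentiating $\det A$ column by column and using $\Hess F=Fg+T(F)$, we get
$|\nabla\det A|\le C|T(F)|$. By (1.1.3), $\det A$ is close in mean to a constant.
For a suitable orientation we therefore have
\begin{equation}\tag{4.4.1}
f^*d\vol_{\HH^n}=\lambda^{-n-1}\det A\;d\vol,\qquad
\fint_{B_{4R}}|\det A-1|\to0.
\end{equation}

We next show that $f$ has distortion $o(1)$ on $B_R$. Take any sequence of pairs
$x,z\in B_R$ with $|xz|\to\ell$. If $\ell=0$, the gradient bound suffices, so
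assume $\ell>0$. By (1.1.3), after moving $x$ and $z$ by $o(1)$, they are joined
by a unit speed minimal geodesic $\alpha$ in $B_{2R}$ with
$\int_\alpha|T(F)|\to0$. Thus $(F\circ\alpha)''-F\circ\alpha\to0$ in $L^1$, and
$F\circ\alpha$ subconverges to $\xi\cosh t+\zeta\sinh t$ on $[0,\ell]$. This curve
lies in the hyperboloid, so $\langle\xi,\xi\rangle_J=-1$ and
$\langle\xi,\zeta\rangle_J=0$. Hence
$\cosh|f(x)f(z)|=-\langle f(x),f(z)\rangle_J\to\cosh\ell$, as required.

Finally, let $\tilde x\in B_{R-2}$ and $\Omega=B_R\cap f^{-1}(B_1(f(\tilde x)))$.
Then
$$B_{1-o(1)}(\tilde x)\subset\Omega\subset B_{1+o(1)}(\tilde x).$$
So $f:\Omega\to B_1(f(\tilde x))$ is proper and has a degree $k\in\mathbb Z$. By
Bishop--Gromov, $\vol B_{4R}\le C\vol\Omega$, and so (4.4.1) gives
$$k\,V_{-1}(1)=\int_\Omega f^*d\vol_{\HH^n}=(1+o(1))\vol\Omega.$$
The right side is positive, hence $k\ge1$. One more application of
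Bishop--Gromov yields $\vol B_1(\tilde x)\ge(1-o(1))V_{-1}(1)$, uniformly in
$\tilde x\in B_{R-2}(q)$. As $R$ and the sequence $M_i$ were arbitrary, the
theorem follows.
\end{proof}

\end{document}
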